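# A short proof of the Götze–Gusakova theorem on the distribution of Salem numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze and Gusakova counted the Salem numbers of fixed degree up to $Q$ and showed that their conjugates on the unit circle have Pfaffian limiting correlations. We give a short, self-contained proof with the same constant, kernel and error term. The count reduces to comparing the sum and the integral of a step function of one variable. The constant and the kernel both come from evaluating one integral in two ways. We also correct a misprint in the original kernel.

## 1. Introduction

A *Salem number* is a real algebraic integer $\alpha>1$ whose other conjugates lie in the closed unit disc, at least one of them on the unit circle. The inverse of that conjugate is its complex conjugate, so the set of conjugates is closed under inversion. Thus $\alpha$ has degree $2m+2$ for some $m\ge1$, and its conjugates are
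$$\alpha^{\pm1},\ e^{\pm i\theta_1},\dots,e^{\pm i\theta_m},\qquad \theta_j\in(0,\pi)\text{ distinct}.$$

Let $0\le k\le m$, and let $I_1,\dots,I_k\subset[0,\pi]$ be disjoint intervals. For $Q>1$, let $\mathrm{Sal}_{m,k}(Q)$ be the set of tuples $(\alpha,\alpha_1,\dots,\alpha_k)$ in which $\alpha\le Q$ is a Salem number of degree $2m+2$ and $\alpha_i$ is a conjugate of $\alpha$ with $|\alpha_i|=1$ and $\arg\alpha_i\in I_i$. For $k=0$ this is the set of the Salem numbers themselves.

Let $P_n$ be the Legendre polynomials, and write $(f\wedge g)(x,y)=f(x)g(y)-g(x)f(y)$. Put
$$
G=\frac12\sum_{n=1}^{m}P_n\wedge P_{n-1},\qquad
K(x,y)=\begin{pmatrix}G(x,y)-\frac12\operatorname{sgn}(x-y)&-G_y(x,y)\\ -G_x(x,y)&G_{xy}(x,y)\end{pmatrix},\tag{1}
$$
where subscripts on $G$ denote partial derivatives. Note that $K(y,x)=-K(x,y)^{\mathsf T}$.

**Theorem** (Götze–Gusakova [9, Theorems 1.1 and 1.2]). *We have*
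$$
\#\mathrm{Sal}_{m,k}(Q)=\omega_mQ^{m+1}\int_{I_1\times\dots\times I_k}\rho_{m,k}(\theta)\,d\theta+O(Q^m),
$$
*where*
$$
\omega_m=\frac{2^{m(m+1)}}{m+1}\prod_{n=0}^{m-1}\frac{n!^2}{(2n+1)!},\qquad
\rho_{m,k}(\theta)=\prod_{i=1}^k\sin\theta_i\cdot\operatorname{Pf}\big(K(\cos\theta_i,\cos\theta_j)\big)_{i,j=1}^k .
$$
*For $k=0$ the integral is read as $1$.*

Here and below, implied constants depend only on $m$. In [9] the kernel is written with Jacobi polynomials and involves the parity of $m$. Section 4 shows that it equals (1) entry by entry, once a misprint affecting odd $m$ is corrected.

### Previous work

The only proof of the full theorem that I know is the one in [9]. It has the following parts.

- It expresses the coefficients of a reciprocal polynomial through the roots and computes the Jacobian by row reduction.
- It parametrizes the boundaries of a family of regions by Lipschitz maps and applies Widmer's lattice point theorem [17].
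- It bounds the number of reducible polynomials using Kronecker's theorem.
- It takes $\omega_m$ from Selberg's integral [13].
- It takes the Pfaffian from the theory of the Jacobi ensemble [11, Chapters 5 and 19], with separate formulas for even and odd $m$.

Belolipetsky, Lalín, Murillo and Thompson [2] count Salem numbers of degree four directly. Grebennikov [10] gives a short proof of the upper bound $O(Q^{m+1})$ and adapts the method of [9] to square-rootable Salem numbers. Chu, Murillo, Romero and Thompson [4] quote the case $k=0$ from [9].

### What is new

The contribution is the proof, which uses none of the external theorems in the list above.

1. Irreducibility is made into a condition on the location of the zeros, so reducible polynomials are never counted.
2. The weight being summed is a step function of each coefficient, with boundedly many steps. This gives the error term without any study of boundaries.
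3. One computation with Legendre polynomials gives both $\omega_m$ and the kernel, for both parities of $m$, directly in the compact form (1).

Beyond calculus and basic algebra, we use only textbook identities for Pfaffians and Legendre polynomials.

Several ingredients are borrowed ideas, and we prove what we need of them. Passing to $\alpha+1/\alpha$ is classical; see [14]. Counting one coordinate at a time is the idea of Davenport's lemma [5]. Identity (5) below is de Bruijn's [3]. Tracy and Widom [15] and Rains [12] derive correlation functions by linear algebra, and Forrester and Mays [6] treat odd sizes by means of an extra distant point. The link between classical orthogonal and skew-orthogonal polynomials is developed in [1]. Recovering correlations by differentiating moments of signs is a device from the study of annihilating particles [7, 16].

## 2. The count

Put
$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad Z=\frac1{m!}\int_{[-1,1]^m}|\Delta(x)|\,dx .$$
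Let $\mathbb E$ denote expectation for a random point $x\in[-1,1]^m$ with density $|\Delta|/(m!\,Z)$, and let $N(A)=\#\{j:x_j\in A\}$. By symmetry of the density, for disjoint intervals $A_1,\dots,A_k\subset[-1,1]$,
$$
\mathbb E\prod_{i=1}^kN(A_i)=\int_{A_1\times\dots\times A_k}R_k(u)\,du,
\qquad
R_k(u)=\frac{1}{(m-k)!\,Z}\int_{[-1,1]^{m-k}}|\Delta(u,v)|\,dv.\tag{2}
$$
The function $R_k$ is continuous and symmetric.

**Proposition 1.** *We have*
$$
\#\mathrm{Sal}_{m,k}(Q)=\frac{2^{m(m+1)/2}Z}{m+1}\,Q^{m+1}\;\mathbb E\prod_{i=1}^kN(\cos I_i)+O(Q^m).
$$

**Proof.** *Step 1: an exact formula.* Identify $a\in\mathbb R^{m+1}$ with the polynomial $T_a(z)=z^{m+1}+a_mz^m+\dots+a_0$. Let $n_A(a)$ be the number of distinct zeros of $T_a$ in a set $A$.

The monic integer polynomials of degree at most $m$ with all zeros in $[-2,2]$ have bounded coefficients, so there are finitely many of them. Remove their zeros from $[-2,2]$. What remains is a union $B$ of $O(1)$ disjoint intervals. Call $T_a$ *admissible* if
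$$n_B(a)=m\quad\text{and}\quad n_{(2,\,Q+1/Q]}(a)=1 .$$

If $\alpha\le Q$ is a Salem number of degree $2m+2$, then the conjugates of $\beta=\alpha+1/\alpha$ are $\beta,2\cos\theta_1,\dots,2\cos\theta_m$. They have degree $m+1$, so none was removed. Hence the minimal polynomial of $\beta$ is admissible.

Conversely, let $T\in\mathbb Z[z]$ be admissible, and write its largest zero as $\beta=\alpha+1/\alpha$ with $1<\alpha\le Q$. Then $T$ is irreducible, since the zeros of a monic factor not vanishing at $\beta$ would have been removed. Also $\alpha\notin\mathbb Q(\beta)$: otherwise a real embedding sending $\beta$ into $B\subset(-2,2)$ would give a real $t$ with $|t+1/t|<2$. So $\alpha$ has degree $2m+2$, and its minimal polynomial is $t^{m+1}T(t+1/t)$. This polynomial has $2m$ zeros on the unit circle, so $\alpha$ is a Salem number.

These two constructions are mutually inverse, and therefore
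$$
\#\mathrm{Sal}_{m,k}(Q)=\sum_{a\in\mathbb Z^{m+1}}w(a),\qquad
w(a)=\mathbf 1[T_a\text{ admissible}]\prod_{i=1}^k n_{2\cos I_i}(a).\tag{3}
$$
We have $w=O(1)$, and $w$ is Borel because simple zeros depend continuously on $a$. It vanishes outside a cube $[-L,L]^{m+1}$ with $L=O(Q)$, since an admissible polynomial has $m$ bounded zeros and one zero of size $O(Q)$.

*Step 2: from the sum to an integral.* Fix all coefficients except $a_j=s$, and write $T_a=U(z)+sz^j$. A number $z\ne0$ is a zero of $T_a$ exactly when $f(z)=s$, where $f(z)=-U(z)/z^j$. The numerator of
$$f'=\frac{jU-zU'}{z^{j+1}}$$
has degree exactly $m+1$. So $\mathbb R\setminus\{0\}$ splits into at most $m+3$ intervals $C$ on which $f$ is continuous and strictly monotone. For any interval $A$, the number of nonzero zeros of $T_a$ in $A$ is
$$\sum_C\mathbf 1[s\in f(A\cap C)],$$
and each $f(A\cap C)$ is an interval. The point $0$ is a zero for all $s$ or for at most one $s$.

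Hence $n_A$ is a step function of $s$ with $O(1)$ steps. So is $w$, which is determined by $O(1)$ such counts. The number of integers in a bounded interval differs from its length by at most $1$, so
$$\sum_{a_j\in\mathbb Z}w(a)=\int_{\mathbb R}w(a)\,da_j+O(1),$$
uniformly over all real values of the other coefficients. Replace the $m+1$ summations in (3) by integrations, one at a time. Each replacement costs $O((2L+1)^m)$, and we get
$$\#\mathrm{Sal}_{m,k}(Q)=\int_{\mathbb R^{m+1}}w(a)\,da+O(Q^m).$$

*Step 3: the integral.* The map from ordered zeros $z_1<\dots<z_{m+1}$ to coefficients is injective, and its Jacobian is $\pm\Delta(z_1,\dots,z_{m+1})$. Indeed, $\partial T/\partial z_i=-\prod_{l\ne i}(z-z_l)$. Evaluating these polynomials at the zeros multiplies the Jacobian matrix by a Vandermonde matrix, and gives a diagonal matrix of determinant $\pm\Delta^2$.

Write the zeros as $2x_1,\dots,2x_m,\beta$. Then
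$$
\int w\,da=\frac{2^{m(m+1)/2}}{m!}\int_{[-1,1]^m}|\Delta(x)|\prod_{i=1}^kN(\cos I_i)\left(\int_2^{Q+1/Q}\prod_{j=1}^m(\beta-2x_j)\,d\beta\right)dx .
$$
The inner integral is $Q^{m+1}/(m+1)+O(Q^m)$, uniformly in $x$. ∎

## 3. The constant and the Pfaffian

It remains to compute $Z$ and $R_k$. Put $P_{-1}=P_{-2}=0$. We use the following standard facts [8]. For $n,l\ge0$, the polynomial $P_n$ has degree $n$ and leading coefficient $(2n)!/(2^nn!^2)$, and
$$
P_n(\pm1)=(\pm1)^n,\qquad
(n+\tfrac12)\int_{-1}^1P_nP_l=\mathbf 1[n=l],\qquad
(P_{n+1}-P_{n-1})'=(2n+1)P_n.\tag{4}
$$
We write $\operatorname{Pf}(b_{ij})_{i<j}$ for the Pfaffian of the skew-symmetric matrix with entries $b_{ij}$ above the diagonal. It is a signed sum of products of entries, and each index occurs exactly once in each product.

For finite signed measures on $\mathbb R$, define
$$[\mu_1,\dots,\mu_r]=\int\prod_{i<j}\operatorname{sgn}(t_j-t_i)\,d\mu_1(t_1)\cdots d\mu_r(t_r).$$
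This bracket is multilinear and alternating. For even $r$,
$$[\mu_1,\dots,\mu_r]=\operatorname{Pf}\big([\mu_i,\mu_j]\big)_{i<j}.\tag{5}$$
To see this, note that $\prod_{i<j}\operatorname{sgn}(t_j-t_i)=\operatorname{Pf}(\operatorname{sgn}(t_j-t_i))_{i<j}$. Indeed, both sides are alternating in $t$, and both equal $1$ for increasing $t$ (expand the Pfaffian along its first row and use induction). Integrating term by term gives (5).

For the random point $x$ of Section 2, put $\sigma(y)=\prod_{i=1}^m\operatorname{sgn}(y-x_i)$.

**Proposition 2.** *We have*
$$Z=\prod_{n=0}^{m-1}\frac{2^{n+1}n!^2}{(2n+1)!},\tag{6}$$
*and, for $-1\le y_1\le\dots\le y_{2k}\le1$,*
$$\mathbb E\,\sigma(y_1)\cdots\sigma(y_{2k})=\operatorname{Pf}\big(1+2G(y_i,y_j)\big)_{i<j}.\tag{7}$$

**Proof.** Both sides of (7) are continuous in $y$, so we may assume that the $y_i$ are distinct.

For $n\ge0$, let $p_n$ be the measure $(n+\frac12)P_n(t)\,dt$ on $[-1,1]$. Let $p_{-1}=\delta_{-2}$, where $\delta_y$ is the unit mass at $y$. Then
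$$[p_n,\delta_y]=P_{n+1}(y)-P_{n-1}(y)\qquad(n\ge-1,\ |y|\le1).\tag{8}$$
For $n=-1$ both sides are $1$, and for $n=0$ both are $y$. For $n\ge1$ both vanish at $y=-1$ and have derivative $(2n+1)P_n(y)$. Integrating (8) against $p_l$, and using antisymmetry when $l=-1$, gives
$$[p_n,p_l]=0\qquad\text{if }n\equiv l\pmod 2.\tag{9}$$

Let $c\in\{0,1\}$ be the parity of $m$. We evaluate in two ways the bracket
$$M=[p_{-c},\,p_{-c+1},\dots,p_{m-1},\,\delta_{y_1},\dots,\delta_{y_{2k}}],$$
which has an even number of entries.

*First evaluation.* The mass at $-2$, if present, contributes only factors $+1$. So, by definition,
$$M=\int_{[-1,1]^m}\prod_{n=0}^{m-1}(n+\tfrac12)P_n(x_{n+1})\cdot\operatorname{sgn}\Delta(x)\cdot\prod_{j=1}^{2k}\sigma(y_j)\,dx .$$
Averaging over permutations of the $x_i$ replaces the first product by
$$\frac1{m!}\det\big((n+\tfrac12)P_n(x_i)\big)=\frac{\lambda}{m!}\Delta(x),\qquad
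\lambda=\prod_{n=0}^{m-1}\frac{(2n+1)!}{2^{n+1}n!^2},$$
where $\lambda$ is the product of the leading coefficients. Thus
$$M=\lambda Z\;\mathbb E\,\sigma(y_1)\cdots\sigma(y_{2k}).\tag{10}$$

*Second evaluation.* Let $\Lambda=\{n:0\le n<m,\ n\equiv m-1\pmod2\}$. The first $m+c$ entries of $M$ form the consecutive pairs $(p_{n-1},p_n)$ with $n\in\Lambda$. Adding multiples of other entries to an entry does not change $M$. So in each pair we may replace $p_{n-1}$ by
$$q_n=p_{n-1}+p_{n-3}+\dots+p_{-c}.$$
Then (8) telescopes to $[q_n,\delta_y]=P_n(y)$. By (4) and (9), for $n,l\in\Lambda$,
$$[q_n,p_l]=\mathbf 1[n=l],\qquad [p_n,p_l]=[q_n,q_l]=0 .$$
Next replace each $\delta_y$, for $y=y_1,\dots,y_{2k}$, by
$$\eta_y=\delta_y-\sum_{n\in\Lambda}\big([q_n,\delta_y]\,p_n-[p_n,\delta_y]\,q_n\big).$$
We have $[p_n,\eta_y]=[q_n,\eta_y]=0$ for $n\in\Lambda$. The matrix in (5) is now block diagonal, and each pair $(q_n,p_n)$ gives a block of Pfaffian $1$. Hence $M=\operatorname{Pf}([\eta_{y_i},\eta_{y_j}])_{i<j}$.

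Grouping the terms of (1) in pairs gives
$$2G=\sum_{n\in\Lambda}(P_{n+1}-P_{n-1})\wedge P_n.\tag{11}$$
So, for $-1\le u<v\le1$,
$$
[\eta_u,\eta_v]=[\delta_u,\eta_v]
=1+\sum_{n\in\Lambda}\big([p_n,\delta_u][q_n,\delta_v]-[q_n,\delta_u][p_n,\delta_v]\big)=1+2G(u,v).
$$
Thus $M$ equals the right side of (7).

Now compare with (10). For $k=0$ we get $\lambda Z=1$, which is (6). For general $k$ we then get (7). ∎

**Corollary 3.** *For distinct $u_1,\dots,u_k\in(-1,1)$, we have $R_k(u)=\operatorname{Pf}(K(u_i,u_j))_{i,j=1}^k$.*

**Proof.** Both sides are symmetric, because exchanging two pairs of indices is an even permutation. So assume $u_1<\dots<u_k$. For small $\varepsilon>0$, let $A_i=(u_i,u_i+\varepsilon)$ and
$$Y=\prod_{i=1}^k\frac{\sigma(u_i)\sigma(u_i)-\sigma(u_i)\sigma(u_i+\varepsilon)}2 .$$
Almost surely, $Y$ is the indicator that every $N(A_i)$ is odd. It therefore equals $\prod_iN(A_i)$ unless at least $k+1$ of the points $x_j$ lie in $\bigcup_iA_i$. That event has probability $O(\varepsilon^{k+1})$, since the density is bounded. By (2), $\varepsilon^{-k}\,\mathbb EY\to R_k(u)$ as $\varepsilon\to0$.

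On the other hand, consider the polynomial $\Phi(y)=\operatorname{Pf}(\frac12+G(y_i,y_j))_{i<j}$ in $2k$ variables. By (7), $\mathbb EY$ is $(-1)^k$ times the mixed forward difference of $\Phi$, with step $\varepsilon$ in each of $y_2,y_4,\dots,y_{2k}$, at $(u_1,u_1,\dots,u_k,u_k)$. Therefore
$$R_k(u)=\big((-\partial_{y_2})(-\partial_{y_4})\cdots(-\partial_{y_{2k}})\Phi\big)(u_1,u_1,\dots,u_k,u_k).$$
Each variable occurs in exactly one factor of each term of the Pfaffian. So $-\partial_{y_{2i}}$ acts by applying it to the entries of row and column $2i$. For $i<j$ the resulting $2\times2$ block is $K(u_i,u_j)$. The $i$th diagonal block has upper entry $-G_y(u_i,u_i)$, so it is $K(u_i,u_i)$. ∎

**Proof of the Theorem.** By (6), the constant in Proposition 1 is $\omega_m$. By (2), Corollary 3 and the substitution $u_i=\cos\theta_i$, the expectation there is $\int_{I_1\times\dots\times I_k}\rho_{m,k}$. ∎

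## 4. The kernel in its original notation

This section only translates between notations. Let $J_n^{(a,b)}$ be the Jacobi polynomials, so that $J_n^{(0,0)}=P_n$. Keep $c$ and $\Lambda$ as above. For $0\le j<(m-c)/2$ put $n=2j+1+c$, so that $n$ runs through $\Lambda\setminus\{0\}$. The kernel of [9] is
$$\begin{pmatrix}\mathsf I(x,y)&\mathsf S(y,x)\\-\mathsf S(x,y)&-\mathsf D(x,y)\end{pmatrix},$$
where $\mathsf D=-\partial_y\mathsf S$ and
$$
\psi_{2j}=\frac{2(P_n-c)}{n+1},\qquad \psi_{2j+1}(t)=(t^2-1)J^{(1,1)}_{n-1}(t),\qquad r_j=\frac{8n}{(2n+1)(n+1)},
$$
$$
\mathsf S(x,y)=\sum_j\frac{\psi_{2j+1}'(x)\psi_{2j}(y)-\psi_{2j}'(x)\psi_{2j+1}(y)}{r_j}+\frac{c(m+1)}4J^{(1,1)}_{m-1}(x),
$$
$$
\mathsf I(x,y)=\frac12\int_{-1}^1\operatorname{sgn}(x-\xi)\,\mathsf S(\xi,y)\,d\xi-\frac12\operatorname{sgn}(x-y)-\frac c2P_m(y).\tag{12}
$$
The arXiv version of [9] prints $P_m(x)$ in place of $P_m(y)$ in (12). The remark below shows that this must be corrected.

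The standard identities [8]
$$J^{(1,1)}_{n-1}=\frac{2}{n+1}P_n',\qquad (t^2-1)P_n'=\frac{n(n+1)}{2n+1}(P_{n+1}-P_{n-1})$$
give $\psi_{2j+1}=\frac{2n}{2n+1}(P_{n+1}-P_{n-1})$. Hence
$$
2\mathsf S=\partial_x\Big(\sum_{n\in\Lambda\setminus\{0\}}(P_{n+1}-P_{n-1})\wedge(P_n-c)+c\,P_m\wedge1\Big).
$$
If $c=0$, the expression in parentheses is (11). If $c=1$, the terms containing $c$ telescope to $P_1\wedge1$, which is the term $n=0$ of (11). In both cases $\mathsf S=G_x$. It follows that $\mathsf S(y,x)=-G_y(x,y)$ and $-\mathsf D=G_{xy}$.

Finally, $P_n(\pm1)=(\pm1)^n$ gives
$$G(1,y)+G(-1,y)=\sum_{\substack{1\le n\le m\\ n\text{ even}}}P_{n-1}(y)-\sum_{\substack{1\le n\le m\\ n\text{ odd}}}P_n(y)=-cP_m(y).$$
So the first term of (12) equals
$$G(x,y)-\tfrac12\big(G(1,y)+G(-1,y)\big)=G(x,y)+\tfrac c2P_m(y),$$
and $\mathsf I(x,y)=G(x,y)-\frac12\operatorname{sgn}(x-y)$. The two kernels coincide.

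**Remark (the misprint).** Take $m=3$ and $k=2$. Then $Z=16/45$, and (2) gives directly
$$R_2(1,0)=\frac{45}{16}\int_{-1}^1(1-t)|t|\,dt=\frac{45}{16}.$$
Writing $P_3(x)$ in (12) lowers $\mathsf I(1,0)$ by $\frac12$. Since $G_{xy}(1,0)=\frac{15}4$, this raises the Pfaffian from $\frac{45}{16}$ to $\frac{75}{16}$. By continuity, the formula as printed fails on an open set. The correction has no effect when $m$ is even or $k\le1$.
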